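\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\Exp}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\id}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\hth}{\widehat\theta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{Beyond the method of mixtures: exactly minimax\\ supermartingales for adaptive regression}
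\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robbins's method of mixtures, with a Gaussian or an improper flat prior, yields the log-determinant confidence ellipsoid used throughout adaptive linear regression. We show that this ellipsoid is not optimal, and we find the optimum. Damping the gain of recursive least squares produces a family of nonnegative supermartingales that need no prior, and whose singular endpoint is the nonintegrable flat mixture. Each member solves a minimax problem exactly, for every sample size and in every dimension $d\ge2$. The mixture does so only at the critical exponent. In particular, with $n$ observations and log-determinant at most $\ell$, the minimax excess squared error is $n\tanh(\ell/4n)$. The optimal confidence sequence has asymptotically half the radius of the mixture ellipsoid, and no method based on the likelihood function can attain it. We also show that the consistency condition of Lai and Wei is a barrier for all estimators.
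\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most confidence sequences come from one recipe. A likelihood ratio is integrated against a prior on the alternative, the result is a nonnegative supermartingale, and the inequality of \citet{ville} bounds it at all times at once. \citet{robbins} and \citet{lai} noticed that the prior may even be improper. For observations with mean $\theta$ and sample mean $\hth_n$, the flat prior gives
\begin{equation}\label{eq:flat}
K_0=\infty,\qquad K_n=n^{-1/2}\exp\{n(\hth_n-\theta)^2/2\}.
\end{equation}
\citet{wr} developed the theory of such nonintegrable supermartingales, and derived from \eqref{eq:flat} a confidence sequence for any subGaussian mean, with radius about $\sqrt{\log n/n}$. One would like to know whether this width belongs to the problem or to the method.

For a scalar mean it belongs to the method, since other priors reach the iterated logarithm rate \citep{robbins,howard}. The question is harder in linear regression $y_t=\ip{x_t}{\theta}+\eps_t$ with covariates chosen in the light of past data, which is the setting of bandit algorithms and adaptive control. Write $V_n=\Lambda+\sum_{t\le n}x_tx_t^\top$ and $\ell_n=\log(\det V_n/\det\Lambda)$, and let $\hth_n$ be the ridge estimator. A Gaussian prior of precision $\Lambda$ shows that, with probability at least $1-\alpha$,
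\begin{equation}\label{eq:mix}
\|\hth_n-\theta\|_{V_n}^2\le\|\theta\|_\Lambda^2+\ell_n+2\log(1/\alpha)\quad\text{for all }n.
\end{equation}
Up to the treatment of the first term, this is the bound of \citet{dkl} and \citet{aps}. The flat prior is the limit $\Lambda\to0$.

Here the logarithm is known to be necessary. \citet{laiwei} gave a design on which least squares is inconsistent although the information diverges in every direction. \citet{lattimore} showed, in a continuous-time model, that the order of \eqref{eq:mix} cannot be improved in general, and \citet{khamaru} proved that a logarithmic loss is unavoidable for every estimator. Refinements of \eqref{eq:mix} include the adaptive mixtures of \citet{flynn} and the condition number bounds of \citet{whitehouse}. To our knowledge, none of them has a worst-case coefficient below one in front of $\ell_n$, and neither the minimax risk nor an optimal procedure has been identified.

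\paragraph{Contextualized contributions.}
We solve this minimax problem. For each $\beta\in(0,1)$, a one-line change to recursive least squares gives an estimator $\theta^\beta_n$ such that, with probability at least $1-\alpha$,
\begin{equation}\label{eq:new}
\|\theta^\beta_n-\theta\|_{V_n}^2\le\|\theta\|_\Lambda^2+\frac{\ell_n}{(1+\beta)^2}+\frac{2\log(1/\alpha)}{1-\beta^2}\quad\text{for all }n.
\end{equation}
The case $\beta=0$ is \eqref{eq:mix}, and it is never the best choice when $\ell_n>0$. The supermartingales behind \eqref{eq:new} remain integrable when $\Lambda=0$, and \eqref{eq:flat} is their rescaled limit as $\beta\to0$.

Our main result, Theorem~\ref{thm:exact}, is that these supermartingales are \emph{exactly} minimax, among all estimators and at every finite sample size. We then find the optimal confidence radius to first order, for fixed and for exponentially small $\alpha$ (Theorem~\ref{thm:radius}). For fixed $\alpha$ its square is $\ell/4$, whereas every method that sees only the likelihood function needs $\ell$. Thus the loss in \eqref{eq:mix} cannot be repaired by any choice of prior, proper or improper. Finally, we exhibit one explicit design, known to the statistician, on which the constant $1/4$ is already forced and no consistent estimator exists (Theorem~\ref{thm:known}).

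Some ingredients have earlier sources. Tracking $\|\theta_n-\theta\|^2_{V_n}$ recursively goes back at least to \citet{laiwei}, and is standard for online Newton estimators \citep{zhang}. Our gain at $\beta=1$ is the reduced gain with which square-root Kalman filters update ensemble deviations \citep{whitaker}; we apply it to the estimate itself. Trading efficiency for a martingale error under adaptive sampling is the idea of \citet{deshpande}. The design in Theorem~\ref{thm:known} is a variant of the example of \citet{laiwei}. The supermartingales with $\beta>0$, the least favourable law of Lemma~\ref{lem:lf}, and the exact minimax values appear to be new.

\paragraph{Paper outline.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:damped} constructs the supermartingales, and Section~\ref{sec:minimax} states their optimality. Section~\ref{sec:known} treats a known design. The longer proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} collects the results and some open problems.

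\section{Preliminaries}\label{sec:prelim}

\subsection{Extended nonnegative supermartingales}

An adapted $[0,\infty]$-valued process $M$ is an \emph{extended nonnegative supermartingale} (ENSM) if $\Exp[M_n|\cF_{n-1}]\le M_{n-1}$ for all $n\ge1$, with no integrability assumed. The extended Ville's inequality \citep[Theorem 4.1]{wr} states that for every $C>0$,
\begin{equation}\label{eq:ville}
\Pr[\exists n\ge0,\ M_n\ge C]\le C^{-1}\Exp[M_0\wedge C].
\end{equation}

\subsection{Adaptive regression}

The covariate $x_t\in\R^d$ is $\cF_{t-1}$-measurable, and the response $y_t=\ip{x_t}{\theta}+\eps_t$ is $\cF_t$-measurable. The noise is \emph{subGaussian} if $\Exp[\e^{c\eps_t}|\cF_{t-1}]\le\e^{c^2/2}$ for all real $c$, and \emph{Gaussian} if $\eps_t$ is $N(0,1)$ given $\cF_{t-1}$. Fix a positive semidefinite matrix $\Lambda$, possibly zero, and put
\[
W_n=\sum_{t\le n}x_tx_t^\top,\qquad V_n=\Lambda+W_n,\qquad \|v\|_V^2=v^\top Vv.
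\]
With $V^+$ the pseudoinverse, define the leverage $h_t$ and two transforms of it:
\[
h_t=x_t^\top V_t^+x_t\in[0,1],\qquad u_t=\sqrt{1-h_t},\qquad \Delta_t=-2\log u_t\in[0,\infty].
\]
We have $h_t=1$ exactly when $x_t$ raises the rank. If $V_{t-1}\succ0$, then $\Delta_t=\log(\det V_t/\det V_{t-1})$. Hence $\ell_n=\sum_{t\le n}\Delta_t$ when $\Lambda\succ0$.

A \emph{design} is a rule, possibly randomized, for choosing each $x_t$ from the past. An \emph{estimator} $\tth_n$ is a possibly randomized function of $(x_t,y_t)_{t\le n}$. Except in Section~\ref{sec:known}, it is not told the design, and guarantees must hold for every pair of a parameter and a design, as \eqref{eq:mix} does.

We call an estimator \emph{likelihood-based} if it depends on the responses only through $\sum_{t\le n}x_ty_t$. It may depend on the covariates in any way. This class contains every function of the Gaussian likelihood. In particular, it contains any center extracted from a confidence set obtained by mixing over a prior on $\theta$.

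\section{Damped least squares and its supermartingales}\label{sec:damped}

Throughout, $\beta\in[0,1]$ and $\rho=1-\beta^2$.

\begin{definition}[Damped least squares]
Start from an $\cF_0$-measurable $\theta_0^\beta$, which is $0$ unless stated otherwise, and set
\begin{equation}\label{eq:rec}
\theta^\beta_t=\theta^\beta_{t-1}+\frac{1}{1+\beta u_t}\,V_t^+x_t\bigl(y_t-\ip{x_t}{\theta^\beta_{t-1}}\bigr).
\end{equation}
We write $R_t=\|\theta^\beta_t-\theta\|^2_{V_t}$.
\end{definition}

For $\beta=0$ this is ridge regression, or least squares if $\Lambda=0$. The cost of one observation will be measured by
\[
\psi_\beta(\Delta)=\int_0^\Delta\frac{\mathrm ds}{1+\beta^2+2\beta\cosh(s/2)},\qquad \Psi_n=\sum_{t\le n}\psi_\beta(\Delta_t).
\]
The function $\psi_\beta$ is increasing and concave, and $\psi_\beta(\Delta)\le\Delta/(1+\beta)^2$. With $u=\e^{-\Delta/2}$, differentiation confirms that
\begin{equation}\label{eq:psi}
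\psi_\beta(\Delta)=\frac2\rho\log\frac{1+\beta u}{\beta+u}\quad(\beta<1),\qquad \psi_1(\Delta)=\frac{1-u}{1+u}=\tanh\frac\Delta4 .
\end{equation}

\begin{theorem}[Damped supermartingales]\label{thm:nsm}
Let the noise be subGaussian. If $0<\beta<1$, or if $\beta=0$ and $\Lambda\succ0$, then
\[
M_n^\beta=\exp\{\rho\,(R_n-\Psi_n)/2\}
\]
is an ENSM. If $\beta=1$, then $\Exp[R_n|\cF_{n-1}]\le R_{n-1}+\psi_1(\Delta_n)$. For Gaussian noise, both conditional inequalities are equalities.
\end{theorem}

\begin{proof}
Fix $t$ and drop the subscript. Let $a=\ip{x_t}{\theta^\beta_{t-1}-\theta}$ and $\kappa=1/(1+\beta u)$. Since $V_tV_t^+x_t=x_t$, expanding the square in \eqref{eq:rec} gives
\begin{equation}\label{eq:raw}
R_t-R_{t-1}=a^2+2\kappa a(\eps-a)+\kappa^2h(\eps-a)^2.
\end{equation}
Substituting $h=1-u^2$ turns this into
\begin{equation}\label{eq:key}
R_t-R_{t-1}=\frac{h\eps^2+2u(\beta+u)a\eps-\rho u^2a^2}{(1+\beta u)^2}.
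\end{equation}
SubGaussian noise has conditional mean zero and variance at most one, so the case $\beta=1$ follows.

For $\beta<1$, put $s=\rho h/(1+\beta u)^2$ and $c=\rho u(\beta+u)a/(1+\beta u)^2$. Both are $\cF_{t-1}$-measurable, and $1-s=(\beta+u)^2/(1+\beta u)^2>0$. By \eqref{eq:psi} and \eqref{eq:key},
\[
\frac{M^\beta_t}{M^\beta_{t-1}}=\sqrt{1-s}\,\exp\Bigl\{\frac{s\eps^2}2+c\eps-\frac{c^2}{2(1-s)}\Bigr\}.
\]
Let $Z\sim N(0,1)$ be independent of everything else, so that $\e^{s\eps^2/2}=\Exp_Z\e^{\sqrt sZ\eps}$. Then
\begin{equation}\label{eq:lin}
\Exp[\e^{s\eps^2/2+c\eps}|\cF_{t-1}]\le\Exp_Z\e^{(c+\sqrt sZ)^2/2}=(1-s)^{-1/2}\e^{c^2/(2(1-s))},
\end{equation}
with equality for Gaussian noise.
\end{proof}

If the starting point is a random pilot estimate, $M_0^\beta$ may be nonintegrable, and \eqref{eq:ville} still applies. For a deterministic starting point we obtain the following.

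\begin{corollary}[Confidence sequences]\label{cor:cs}
Let $\beta<1$ be as in Theorem~\ref{thm:nsm}. With probability at least $1-\alpha$,
\[
\|\theta^\beta_n-\theta\|_{V_n}^2\le\|\theta_0^\beta-\theta\|_\Lambda^2+\Psi_n+\frac{2\log(1/\alpha)}{1-\beta^2}\quad\text{for all }n.
\]
If $\Lambda\succ0$, then $\Psi_n\le\ell_n/(1+\beta)^2$, which gives \eqref{eq:new}. If $\Lambda=0$ and $x_1,\dots,x_d$ are linearly independent, then for $n\ge d$,
\[
\Psi_n\le\frac{2d\log(1/\beta)}{1-\beta^2}+\frac{\log(\det V_n/\det V_d)}{(1+\beta)^2}.
\]
\end{corollary}

We make three remarks. First, \eqref{eq:raw} explains the gain. For small $h$, the increment has drift about $(1-2\kappa)a^2+\kappa^2h$. Least squares takes $\kappa=1$, paying $h$ in exchange for the negative term $-a^2$. An adaptive design can keep $a=0$, and then the payment buys nothing. The choice $\kappa=1/2$ gives up the negative term and pays only $h/4$.

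Second, the gain is visible at moderate sizes. For $\ell_n=100$ and $\alpha=0.05$, the last two terms of \eqref{eq:mix} sum to $106.0$, while those of \eqref{eq:new} with $\beta=0.72$ sum to $46.2$. The recursion costs the same as least squares, and its analysis holds verbatim in a Hilbert space with $\Lambda$ a positive multiple of the identity.

Third, $\beta$ need not be tuned to a horizon. Intersect the sets \eqref{eq:new} with $\beta=1-2^{-j}$ at levels $\alpha/(j(j+1))$, $j\ge1$. For bounded $\theta$, the resulting $(1-\alpha)$-confidence sequence lies in an ellipsoid of squared radius $(1/4+o(1))\ell_n$ as $\ell_n\to\infty$.

\begin{example}[The flat mixture as a singular limit]
Take $d=1$, $x_t\equiv1$ and $\Lambda=0$. For $0<\beta<1$, the process $M^\beta$ is an ordinary supermartingale starting at $1$, although no prior has been chosen. Since $u_t^2=(t-1)/t$, we have $M_n^\beta/\beta\to K_n$ as $\beta\to0$, including $K_0=\infty$. Corollary~\ref{cor:cs} gives the confidence sequence
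\[
\theta_n^\beta\pm\sqrt{\frac1n\Bigl(\frac{\log n}{(1+\beta)^2}+\frac{2\log(1/(\alpha\beta))}{1-\beta^2}\Bigr)}
\]
for a subGaussian mean. At $\alpha=0.05$ and $\beta=0.35$, the inner bracket is below $0.55\log n+9.3$. The subGaussian flat-mixture sequence of \citet[Section 5]{wr} has $\log n+11.3$ in its place.
\end{example}

\section{Exact minimaxity}\label{sec:minimax}

In this section $d\ge2$ and the noise is Gaussian. All upper bounds also hold for subGaussian noise. We take $\Lambda=I$, to which any $\Lambda\succ0$ reduces by a linear change of variables.

\subsection{The finite-sample minimax theorem}

Let $\mathcal D(n,\ell)$ be the class of designs for which $\ell_n\le\ell$ almost surely. Both \eqref{eq:mix} and \eqref{eq:new} control the \emph{excess squared error}
\[
X=\|\tth_n-\theta\|^2_{V_n}-\|\theta\|^2 .
\]
We measure its size by $\mathcal R_\rho(X)=\frac2\rho\log\Exp\,\e^{\rho X/2}$ for $0<\rho\le1$, and by $\mathcal R_0(X)=\Exp X$. These risks are nondecreasing in $\rho$. The value $\rho=1$ is critical, being the point at which $\e^{\rho\eps^2/2}$ stops being integrable.

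\begin{theorem}[Exact minimax risk]\label{thm:exact}
For all $d\ge2$, $n\ge1$, $\ell>0$ and $\beta\in[0,1]$,
\[
\inf_{\tth_n}\ \sup_{\theta\in\R^d}\ \sup_{\mathcal D(n,\ell)}\ \mathcal R_{1-\beta^2}\bigl(\|\tth_n-\theta\|^2_{V_n}-\|\theta\|^2\bigr)=n\,\psi_\beta(\ell/n).
\]
The infimum is attained by $\theta_n^\beta$. In particular, the minimax expected excess squared error is $n\tanh(\ell/4n)$.
\end{theorem}

The optimal estimator depends on neither $n$ nor $\ell$, so a single recursion is minimax for all horizons and budgets. The corresponding value for the mixture can also be computed.

\begin{proposition}\label{prop:ridge}
For the ridge estimator, the supremum of $\mathcal R_\rho(X)$ over $\theta$ and $\mathcal D(n,\ell)$ is $-\frac n\rho\log(1-\rho+\rho\e^{-\ell/n})$, read as $n(1-\e^{-\ell/n})$ when $\rho=0$. This equals the minimax risk if and only if $\rho=1$.
\end{proposition}

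As $n\to\infty$, the worst-case risk of ridge tends to $\ell$ for every $\rho$, while the minimax risk tends to $\ell/(1+\beta)^2$.

\subsection{The optimal confidence radius}

We now impose the usual bounds $\|\theta\|\le1$ and $\|x_t\|\le1$. Let $r^*(\ell,\alpha)$ be the infimum of all $r$ for which some sequence of estimators satisfies
\[
\Pr\bigl[\exists n:\ \ell_n\le\ell\text{ and }\|\tth_n-\theta\|_{V_n}^2>r\bigr]\le\alpha
\]
for every such parameter and design. Let $r^{\mathrm{lik}}(\ell,\alpha)$ be the same infimum over likelihood-based estimators.

\begin{theorem}[Optimal radius]\label{thm:radius}
Let $\ell\to\infty$, and let $\alpha=\alpha_\ell\le\alpha_0<1/2$ satisfy $\log(1/\alpha)/\ell\to\tau\in[0,\infty)$. Then
\[
\frac{r^*(\ell,\alpha)}{\ell}\to\Phi(\tau):=\inf_{0<\beta<1}\Bigl\{\frac1{(1+\beta)^2}+\frac{2\tau}{1-\beta^2}\Bigr\},\qquad \frac{r^{\mathrm{lik}}(\ell,\alpha)}{\ell}\to1+2\tau .
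\]
Here $\Phi(0)=1/4$, and $\Phi(\tau)<1+2\tau$ for every $\tau$.
\end{theorem}

So \eqref{eq:mix} is first-order optimal among likelihood-based methods, and strictly suboptimal overall in every one of these regimes. The improvement requires using the responses beyond their sufficient statistic, as \eqref{eq:rec} does through their order.

The sharp constant can also be expressed through the sample size and the dimension.

\begin{theorem}[Fixed dimension]\label{thm:nd}
Fix $d\ge2$ and $\alpha<1/2$. Let $r_n$ be the infimum of all $r$ for which some estimator satisfies $\Pr[\|\tth_n-\theta\|_{V_n}^2>r]\le\alpha$ for all $\|\theta\|\le1$ and all designs with $\|x_t\|\le1$. Then, as $n\to\infty$,
\[
r_n=(1+o(1))\,\frac{d-1}{4}\log n .
\]
\end{theorem}

\section{A known design with no consistent estimator}\label{sec:known}

The lower bounds above pair different parameters with different designs. One may wonder whether the difficulty disappears when the design is announced in advance. It does not.

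\citet{laiwei} proved that least squares is strongly consistent when $\lambda_{\min}(W_n)\to\infty$ and $\log\lambda_{\max}(W_n)=o(\lambda_{\min}(W_n))$, and that for least squares $o$ cannot be replaced by $O$. On the other hand, $\lambda_{\min}(W_n)\to\infty$ alone gives consistency for almost every $\theta$ \citep{sternby}. The next result shows that the exceptional set cannot be removed by any estimator.

\begin{theorem}\label{thm:known}
Fix $m\ge1$. With $d=2$, $\Lambda=I$ and Gaussian noise, consider the design
\[
x_t=(1,z_t),\qquad z_t=\frac{y_1+\dots+y_{t-1}}{m+t-1}.
\]
Let $\theta^\circ=(0,1)$ and $\Theta=\{\theta^\circ\}\cup\{(A,0):A\in\R\}$.
\begin{enumerate}
\item[(i)] For every $\theta\in\Theta$, almost surely $\lambda_{\max}(W_n)\asymp n$ and $\lambda_{\min}(W_n)\asymp\log n$.
\item[(ii)] No sequence of estimators converges in probability to $\theta$ for every $\theta\in\Theta$.
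\item[(iii)] Suppose that data-dependent $\tth_n$ and $\widetilde r_n$ satisfy $\Pr_\theta[\|\tth_n-\theta\|^2_{V_n}\le\widetilde r_n]\ge1-\alpha$ for every $n$ and $\theta\in\Theta$. Then for every $\gamma>0$,
\[
\liminf_{n\to\infty}\Pr_{\theta^\circ}\bigl[\widetilde r_n\ge(1/4-\gamma)\ell_n\bigr]\ge1-2\alpha-m^{-1/2}.
\]
\end{enumerate}
\end{theorem}

\section{Key proofs}\label{sec:proofs}

The first three lower bounds use Le Cam's method with two composite hypotheses. They rest on one Gaussian law under which the same data are explained by two lines of opposite slopes. When $d>2$, we use only two coordinates unless stated otherwise.

\subsection*{The least favourable law}

Fix $\beta\in(0,1]$, $u\in(0,1)$, $b>0$ and $N_0>0$. Put
\[
h=1-u^2,\qquad N_t=N_0u^{-2t},\qquad g_t=\sqrt{hN_t},
\]
so that $g_t^2=N_t-N_{t-1}$. In this construction $u$ and $h$ are constants. Define positive numbers $p,q,\sigma,\vs$ by
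\[
p^2=\frac1{u(\beta+u)(1+\beta u)},\quad q^2=\frac1{\beta(\beta+u)(1+\beta u)},\quad \sigma=(1+\beta u)p,\quad \vs=\frac{1+\beta u}{\beta+u}.
\]
Under a law $\Q$, let $\eta_t,\xi_t$ $(t\ge1)$ be independent $N(0,1)$ variables, and let
\[
J_t=\sum_{s\ge t}\frac{g_s\eta_s}{N_s},\qquad H_t=\sum_{s\ge t}\frac{g_s\xi_s}{N_s}.
\]
Each has variance $1/N_t$. The sequences $\sqrt{N_t}J_t$ and $\sqrt{N_t}H_t$ are stationary, with correlations $u^{|s-t|}$. Define the data, for $t\le n$, and two random parameters by
\begin{gather*}
x_t=g_t\Bigl(1,\ \frac qb(H_1-H_t)\Bigr),\qquad y_t=g_tp(J_1-J_t)+\sigma\eta_t,\\
\theta^\pm=(pJ_1\mp qH_1,\ \pm b).
\end{gather*}

For each sign, define a second law $\Pr^\pm$ of the parameter and the data as follows. Draw the parameter from the $\Q$-law of $\theta^\pm$. Draw each $x_t$ from its $\Q$-conditional law given $\theta^\pm$ and the past data. Draw each $y_t$ from $N(\ip{x_t}{\theta^\pm},1)$. Given the parameter, this is the regression model with a particular design. Thus $\Pr^\pm$ is an average of laws over which the suprema in Section~\ref{sec:minimax} range, apart from the stated constraints.

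\begin{lemma}\label{lem:lf}
Let $S=\sum_{t\le n}g_t^2H_t^2$, and let $\Lambda=I$.
\begin{enumerate}
\item[(i)] We have $\Exp_\Q S=nh$ and $\operatorname{Var}_\Q S\le4nh$, and
\begin{gather*}
\bigl\|\tfrac12(\theta^+-\theta^-)\bigr\|_{V_n}^2=b^2+q^2(H_1^2+S),\\
\det V_n\le(1+N_n-N_0)\bigl(1+q^2(H_1^2+S)/b^2\bigr).
\end{gather*}
\item[(ii)] The $\Q$-law of $\theta^\pm$ and the data is equivalent to $\Pr^\pm$. The log-density $\Gamma^\pm$ of the former with respect to the latter is a function of $(\eta,\xi)$ that does not depend on $b$, and
\[
\Exp_\Q\Gamma^\pm=n(\rho q^2h/2-\log\vs).
\]
If $\beta=1$, then $\Gamma^\pm=0$. For fixed $\beta$ and $h\le1/2$, $\operatorname{Var}_\Q\Gamma^\pm=O(nh)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $\Exp_\Q S=nh$, and $\operatorname{Var}_\Q S=2h^2\sum_{s,t\le n}u^{2|s-t|}\le4nh$. The vector $\frac12(\theta^+-\theta^-)=(-qH_1,b)$ has inner product $-qg_tH_t$ with $x_t$, which gives its norm. A positive definite $2\times2$ matrix satisfies $\det V=V_{11}\min_c\|(c,1)\|_V^2$. Take $c=-qH_1/b$.

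(ii) Fix a sign, and put $a_t=g_t(pJ_t\mp qH_t)$. Then
\[
y_t-\ip{x_t}{\theta^\pm}=\sigma\eta_t-a_t .
\]
The parameter $\theta^\pm$, the past data and $x_t$ together generate the same $\sigma$-algebra as $(\eta_s,\xi_s)_{s<t}$ and $a_t$. The Gaussian pair $(\sigma\eta_t,a_t)$ is independent of $(\eta_s,\xi_s)_{s<t}$. It has variances $\sigma^2$ and $vh$ and covariance $\sigma ph$, where
\[
v=p^2+q^2=\frac1{\beta u(1+\beta u)},\qquad \frac{p^2}{v}=\frac{\beta}{\beta+u}.
\]
Hence $\sigma\eta_t$ has conditional mean $(1-k)a_t$ and conditional variance $\sigma^2(1-hp^2/v)=\vs^2$, where
\[
k=1-\frac{\sigma p}{v}=\frac{\rho u}{\beta+u}.
\]
So the residual is $e_t-ka_t$, with $e_t$ conditionally $N(0,\vs^2)$. Under $\Pr^\pm$ the residual is conditionally $N(0,1)$, and all other conditional laws agree with those of $\Q$. Therefore
\[
\Gamma^\pm=\sum_{t\le n}\Bigl(\frac{\vs^2-1}{2\vs^2}e_t^2-\log\vs\Bigr)-k\sum_{t\le n}a_te_t+\frac{k^2}2\sum_{t\le n}a_t^2 .
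\]
If $\beta=1$, then $k=0$ and $\vs=1$, so $\Gamma^\pm=0$. In general $\vs^2-1=\rho h/(\beta+u)^2$, and
\[
\vs^2-1+k^2vh=\frac{\rho h\,[\beta(1+\beta u)+\rho u]}{\beta(\beta+u)^2(1+\beta u)}=\rho q^2h,
\]
which gives the mean. The first sum in $\Gamma^\pm$ has i.i.d.\ terms of variance $O(h^2)$. The second is a martingale whose increments have variance $O(h)$. The third has variance $O(nh)$ by the computation made for $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
On $\mathcal D(n,\ell)$, concavity gives $\Psi_n\le n\psi_\beta(\ell/n)$. Since $R_0=\|\theta\|^2$, the upper bound follows from Theorem~\ref{thm:nsm}.

For the lower bound, let $\beta>0$ and fix an estimator $\tth_n$ with worst-case risk $\mathcal V$. Take $\ell'\in(0,\ell)$, and use the construction with $u=\e^{-\ell'/2n}$ and $N_0=1$. Let $G=\{\ell_n\le\ell\}$, an event determined by the covariates. By Lemma~\ref{lem:lf}(i),
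\[
G^c\subseteq\{q^2(H_1^2+S)>b^2(\e^{\ell-\ell'}-1)\}.
\]
As $H_1^2+S$ is integrable, $\id_G\to1$ and $b^2\Q[G^c]\to0$ when $b\to\infty$. Modify each design in $\Pr^\pm$ by using zero covariates from the first time at which the budget $\ell$ would be exceeded. The modified designs lie in $\mathcal D(n,\ell)$, and they produce the same data on $G$.

Put $X^\pm=\|\tth_n-\theta^\pm\|_{V_n}^2-\|\theta^\pm\|^2$. The parallelogram law and Lemma~\ref{lem:lf}(i) give
\[
\tfrac12(X^++X^-)=\|\tth_n-(pJ_1,0)\|_{V_n}^2-p^2J_1^2+q^2S,
\]
in which $b^2$ has cancelled. Now $J_1-J_{n+1}$ is a function of the data, $J_{n+1}$ is independent of the data, and $(V_n)_{11}=N_n$. So, given the data, the first term has conditional mean at least
\[
p^2N_n/N_{n+1}=p^2u^2=\Exp_\Q[p^2J_1^2].
\]
By dominated convergence,
\begin{equation}\label{eq:avg}
\liminf_{b\to\infty}\Exp_\Q\bigl[\id_G\,\tfrac12(X^++X^-)\bigr]\ge q^2nh .
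\end{equation}

Suppose $\beta=1$. Then $\Gamma^\pm=0$, and the excess squared error is always at least $-\|\theta\|^2$. Hence
\[
\mathcal V\ge\Exp_\Q[\id_GX^\pm]-\Exp_\Q[\id_{G^c}\|\theta^\pm\|^2].
\]
The last term tends to zero as $b\to\infty$. Averaging over the sign gives $\mathcal V\ge q^2nh=n\psi_1(\ell'/n)$.

Suppose $0<\beta<1$. Then $\e^{\rho\mathcal V/2}\ge\Exp_\Q[\id_G\,\e^{\rho X^\pm/2-\Gamma^\pm}]$ for each sign. Averaging over the sign and applying Jensen's inequality,
\[
\frac{\rho\mathcal V}2\ge\log\Q[G]+\Exp_\Q\Bigl[\frac\rho2\cdot\frac{X^++X^-}2-\frac{\Gamma^++\Gamma^-}2\Bigm|G\Bigr].
\]
Let $b\to\infty$. By \eqref{eq:avg} and Lemma~\ref{lem:lf}(ii), the terms $\rho q^2nh/2$ cancel, leaving $\rho\mathcal V/2\ge n\log\vs$. By \eqref{eq:psi}, this says $\mathcal V\ge n\psi_\beta(\ell'/n)$.

In both cases, let $\ell'\uparrow\ell$. Finally, since $\mathcal R_1\ge\mathcal R_\rho$, the case $\beta=0$ follows by letting $\beta\downarrow0$.
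\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ridge}]
For ridge, \eqref{eq:key} reads $R_t-R_{t-1}=h\eps^2+2u^2a\eps-u^2a^2$. Let $\rho\in(0,1]$ be the parameter of the risk. Apply \eqref{eq:lin} with $s=\rho h$ and $c=\rho u^2a$. Since $\rho u^2\le1-\rho h$,
\[
\Exp[\e^{\rho(R_t-R_{t-1})/2}|\cF_{t-1}]\le(1-\rho h)^{-1/2}.
\]
Likewise $\Exp[R_t-R_{t-1}|\cF_{t-1}]\le h$. Both bounds are equalities when $a=0$. The functions $-\log(1-\rho+\rho\e^{-\Delta})$ and $1-\e^{-\Delta}$ are increasing and concave, which gives the upper bound. It is attained by choosing $x_t$ orthogonal to $\hth_{t-1}-\theta$, scaled so that $\Delta_t=\ell/n$.

For the last claim, compare $-\rho^{-1}\log(1-\rho h)$ with $\psi_\beta(\Delta)=-\rho^{-1}\log(1-\rho h/(1+\beta u)^2)$. The second is strictly smaller when $\beta>0$, and the same holds for the limiting expressions at $\rho=0$.
\end{proof}

\subsection*{Bounded covariates}

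We shall use the following \emph{splitting} device. Replace a covariate $x$ by $j=\lceil\|x\|^2\rceil\vee1$ copies of $x/\sqrt j$, each of norm at most one. If $y$ is a response at $x$ and $\zeta_1,\dots,\zeta_j$ are fresh $N(0,1)$ variables with average $\bar\zeta$, then the variables $y/\sqrt j+\zeta_i-\bar\zeta$ are distributed as independent responses at these copies. Splitting changes neither $V_n$ nor $\sum x_ty_t$. Hence an estimator for bounded designs yields a randomized estimator for unbounded designs, which is likelihood-based if the original one is. In Theorem~\ref{thm:radius} we may therefore ignore the bound on the covariates.

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
The upper bounds are \eqref{eq:new} and \eqref{eq:mix}. The function minimized in $\Phi(\tau)$ equals $1+2\tau$ at $\beta=0$ and has derivative $-2$ there, so $\Phi(\tau)<1+2\tau$. Fix a small $\gamma>0$.

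\emph{Arbitrary estimators.} The function
\[
\tau_\beta=\frac{(1-\beta)^2}{2\beta(1+\beta)}
\]
decreases continuously from $\infty$ to $0$ on $(0,1]$. If $\tau=0$, take $\beta=1$. Otherwise take any $\beta<1$ with $\tau_\beta<\tau$. Use the construction with
\[
h=1/\ell,\qquad n=\lfloor(1-\gamma)\ell^2\rfloor,\qquad N_0=\ell,\qquad b=1/2 .
\]
As $h\to0$, we have $q^2\to1/(\beta(1+\beta)^2)$ and $(\rho q^2h/2-\log\vs)/h\to\tau_\beta$. By Lemma~\ref{lem:lf} and Chebyshev's inequality, the following hold with $\Q$-probability tending to one:
\[
\|\theta^\pm\|\le1,\qquad \ell_n\le\ell,\qquad \Gamma^\pm\le\tau_\beta\ell,\qquad \bigl\|\tfrac12(\theta^+-\theta^-)\bigr\|_{V_n}^2>r:=\frac{(1-2\gamma)\ell}{\beta(1+\beta)^2}.
\]
On this event, any estimate is at $V_n$-distance more than $\sqrt r$ from $\theta^+$ or from $\theta^-$. So for one of the signs, the event
\[
\{\|\theta^\pm\|\le1,\ \ell_n\le\ell,\ \Gamma^\pm\le\tau_\beta\ell,\ \|\tth_n-\theta^\pm\|_{V_n}^2>r\}
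\]
has $\Q$-probability at least $1/2-o(1)$. Its $\Pr^\pm$-probability is then at least $(1/2-o(1))\e^{-\tau_\beta\ell}$, which exceeds $\alpha$ for large $\ell$. Thus $\liminf r^*/\ell\ge1/(\beta(1+\beta)^2)$.

For $\tau=0$ this is $1/4$. For $\tau>0$, let $\beta$ tend to the root of $\tau_\beta=\tau$, where
\[
\frac1{\beta(1+\beta)^2}=\frac1{(1+\beta)^2}+\frac{2\tau}{1-\beta^2}\ge\Phi(\tau).
\]

\emph{Likelihood-based estimators.} If $\tau>0$, let $\Delta>0$ solve $\e^\Delta-1=(1+2\tau)\Delta$. If $\tau=0$, let $\Delta=\gamma$. Put $h=1-\e^{-\Delta}$ and $n=\lfloor(1-\gamma)\ell/\Delta\rfloor$.

Start with the covariates $(\ell,0)$ and $(0,\ell)$. Let $w_t=W_t^{-1}\sum_{s\le t}x_s\eps_s$ be the least squares error. For each of the next $n$ steps, choose $x_t$ orthogonal to $w_{t-1}$, with $x_t^\top W_{t-1}^{-1}x_t=\e^\Delta-1$ and with its first nonzero coordinate positive. For each $\theta$ this is a design, because the past noise can be computed from $\theta$ and the past data.

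Write $w$, $W$, $V$ for the final values and $\mathbf x$ for the covariate sequence. The pair $(\mathbf x,w)$ is a function of the noise alone, and negating the noise maps it to $(\mathbf x,-w)$. Also $\det V\le(1+\ell^2)^2\e^{n\Delta}\le\e^\ell$ for large $\ell$. By \eqref{eq:key} with $\beta=0$ and $\Lambda=0$,
\[
\|w\|_W^2=\eps_1^2+\eps_2^2+h\sum_{t=3}^{n+2}\eps_t^2 .
\]
Let $r=(1-2\gamma)(1+2\tau)\ell$ and $E=\{r<\|w\|_W^2\le(1+2\tau)\ell\}$.

If $\tau=0$, then $\Pr[E]\to1$ by the law of large numbers. If $\tau>0$, change the variance of the last $n$ noise variables to $\e^\Delta$. Under the new law $E$ has probability tending to one, and the log-likelihood ratio $\sum(h\eps_t^2-\Delta)/2$ equals $((1-\gamma)\tau+o_{\Pr}(1))\ell$. Hence $\Pr[E]\ge\e^{-(1-\gamma/2)\tau\ell}$ for large $\ell$. On $E$ we have $\|w\|^2=O(1/\ell)$, since $W\succeq\ell^2I$.

Draw $\theta$ independently of the noise from the uniform density $\pi$ on the unit disc. A likelihood-based estimator has the form $f(\mathbf x,\theta+w)$, apart from independent randomization. Substituting $\vartheta=\theta+w$, the probability that its squared error exceeds $r$ is
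\[
\Exp\int\pi(\vartheta-w)\,\id\{\|f(\mathbf x,\vartheta)-\vartheta+w\|_V^2>r\}\,\mathrm d\vartheta .
\]
By symmetry, this is unchanged when $w$ is replaced by $-w$. For any vector $c$, we have $\max_\pm\|c\pm w\|_V^2\ge\|w\|_V^2>r$ on $E$. The probability is therefore at least
\[
\frac12\,\Exp\Bigl[\id_E\int\pi(\vartheta-w)\wedge\pi(\vartheta+w)\,\mathrm d\vartheta\Bigr]=\Bigl(\frac12-o(1)\Bigr)\Pr[E],
\]
which exceeds $\alpha$ for large $\ell$. Let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nd}]
\emph{Lower bound.} Take $d-1$ independent copies of the construction with $\beta=1$, $b=1/2$, $h=1/\log n$ and $N_0=\log n$. Run each up to the last time $T$ with $N_T\le n/(4d)$, so that $Th\sim\log n$. Let copy $i$ act on coordinates $i$ and $d$, and feed the copies in one after another. They share the slope $\pm b$, and so define two parameters $\theta^\pm\in\R^d$.

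By independence and Lemma~\ref{lem:lf}(ii), for each sign the joint law is exactly an average of regression models. With probability tending to one, $\|\theta^\pm\|\le1$. By Doob's inequality, with probability tending to one we also have $\|x_t\|^2\le2g_t^2$ throughout every copy. In that case splitting produces at most $(d-1)(T+n/(2d))\le n$ covariates. Pad the design with zeros, or stop it at time $n$ if it is too long. Since $q^2\to1/4$, summing the variables $S$ over the copies gives
\[
\bigl\|\tfrac12(\theta^+-\theta^-)\bigr\|^2_{V_n}\ge(1/4-o_{\Pr}(1))(d-1)\log n .
\]
As before, any estimator has at least this squared error with probability $1/2-o(1)$ for one of the signs.

\emph{Upper bound.} Fix $\beta\in(0,1)$ and $C>1$, and let $\mu=\lambda_{\min}(W_n)$. If $\mu<C$, output $\theta_n^\beta$. In this case $\ell_n\le(d-1)\log(1+n)+\log(1+C)$, and we apply \eqref{eq:new} at level $\alpha/2$.

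If $\mu\ge C$, let $\lambda\ge1$ be the largest power of two with $C\lambda\le\mu$. Let $F_\lambda(\vartheta)$ be the output of \eqref{eq:rec} on the observed data, with $\Lambda=\lambda I$ and starting point $\vartheta$. The map $F_\lambda$ is affine. Its linear part $\Pi$ is the recursion with zero noise, so \eqref{eq:key} gives
\[
\|\Pi v\|_{V_n}^2\le\|\Pi v\|^2_{\lambda I+W_n}\le\lambda\|v\|^2\le C^{-1}\|v\|_{V_n}^2 .
\]
Thus $F_\lambda$ is a contraction. Output its fixed point $\tth_n$, which satisfies
\[
\|\tth_n-\theta\|_{V_n}\le(1-C^{-1/2})^{-1}\|F_\lambda(\theta)-\theta\|_{\lambda I+W_n}.
\]
Apply Corollary~\ref{cor:cs} with starting point $\theta$ to each of the at most $1+\log_2n$ possible values of $\lambda$, at total level $\alpha/2$. For the selected value,
\[
\log\det(I+W_n/\lambda)\le(d-1)\log(1+n)+\log(1+2C).
\]
Together, the two cases give
\[
r_n\le\frac{(d-1)\log n}{(1-C^{-1/2})^2(1+\beta)^2}+O(\log\log n).
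\]
Let $C\to\infty$ and $\beta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Let $\Pr^\circ$ be the law of the infinite data sequence under $\theta^\circ$. Let $\Q$ be its law under $(A,0)$ with $A\sim N(0,1/m)$, and put $v_t=1/(m+t-1)$. Under $\Q$, the posterior of $A$ before time $t$ is $N(z_t,v_t)$. So the variables $y_t-z_t$, which determine the data, are independent $N(0,1+v_t)$ under $\Q$. Under $\Pr^\circ$ they are independent $N(0,1)$.

Since $\sum v_t^2\le2/m$, Kakutani's theorem shows that $\Pr^\circ$ and $\Q$ are equivalent. Moreover $\mathrm{KL}(\Pr^\circ\|\Q)\le\sum v_t^2/4\le1/(2m)$. By Pinsker's inequality, their total variation distance is at most $1/(2\sqrt m)$.

(i) Under $(A,0)$, we have $z_t-A=\bar\eps_{t-1}+O(1/t)$, where $\bar\eps_t$ is the running average of the noise and $\bar\eps_0=0$. Summing \eqref{eq:key} for the scalar mean gives
\[
n\bar\eps_n^2=\sum_{t\le n}\frac{\eps_t^2}t+\sum_{t\le n}\frac{t-1}t\bigl(2\bar\eps_{t-1}\eps_t-\bar\eps_{t-1}^2\bigr).
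\]
The left side is $O(\log\log n)$, and the first sum is $\log n+O(1)$. By the martingale strong law, the cross terms sum to $o(\sum_{t<n}\bar\eps_t^2)+O(1)$. Therefore, almost surely,
\begin{equation}\label{eq:sep}
\|\theta^\circ-(A,0)\|_{W_n}^2=\sum_{t\le n}(z_t-A)^2\sim\log n .
\end{equation}
The law of the iterated logarithm gives $\sum_{t\le n}(z_t-A)=O(\sqrt{n\log\log n})$. Hence $\det W_n\sim n\log n$ and $\operatorname{tr}W_n\sim(1+A^2)n$. This proves (i) under every $(A,0)$, and shows that $\ell_n\sim\log n$. Both conclusions transfer to $\Pr^\circ$ by equivalence.

(ii) If an estimator is consistent under every $(A,0)$, its second coordinate tends to $0$ in $\Q$-probability. By absolute continuity, it also tends to $0$ in $\Pr^\circ$-probability. But the second coordinate of $\theta^\circ$ is $1$.

(iii) Under the joint law of $A$ and the data, the confidence set contains both $(A,0)$ and $\theta^\circ$ with probability at least $1-2\alpha-1/(2\sqrt m)$. In that case $4\widetilde r_n\ge\|\theta^\circ-(A,0)\|^2_{V_n}$, and the right side is at least $(1-o(1))\ell_n$ by \eqref{eq:sep}. Passing back to $\Pr^\circ$ costs another $1/(2\sqrt m)$.
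\end{proof}

\section{Discussion and summary}\label{sec:disc}

We embedded the Gaussian and flat mixtures in a family of supermartingales, and showed that the family is exactly minimax for adaptive linear regression. The mixtures sit at the critical exponent, where the prior-free process loses integrability, and that is the only exponent at which they are optimal. Table~\ref{tab:sum} compares the two approaches.

\begin{table}[h]
\centering\small
\begin{tabular}{lccc}
\toprule
Worst-case criterion & Method of mixtures & Optimum & Accuracy\\
\midrule
Expected excess squared error & $n(1-\e^{-\ell/n})$ & $n\tanh(\ell/4n)$ & exact\\
Critical risk $\mathcal R_1$ & $\ell$ & $\ell$ & exact\\
Squared radius, fixed $\alpha$ & $\ell$ & $\ell/4$ & first order\\
Squared radius, $\alpha=\e^{-\tau\ell}$ & $(1+2\tau)\ell$ & $\Phi(\tau)\ell$ & first order\\
\bottomrule
\end{tabular}
\caption{Adaptive regression in dimension $d\ge2$, with log-determinant at most $\ell$.}
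\label{tab:sum}
\end{table}

These are worst-case statements. On a design known to be nonadaptive, least squares is a more accurate point estimator than $\theta_n^\beta$, and for a scalar mean the iterated logarithm boundaries are eventually narrower than ours.

Several problems are left open. For a known design we have the sharp constant only at fixed $\alpha$, and we do not know it when $\alpha$ is exponentially small. Our lower bounds let the design choose directions freely, so they do not cover restricted covariate sets such as the feature map of a given kernel. Lastly, mixture confidence sequences are also used in generalized linear models \citep{dicaterina}, and it would be useful to know whether damping halves their radius too.

\end{document}
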